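\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\done}{\hfill$\square$}
\begin{document}
\title{Optimal likelihood transforms: how much easier a chirp search can be made}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoothing the likelihood surface can make a template search much cheaper than an exhaustive one. We determine how large the saving can be for a signal with signal-to-noise ratio $\rho$ and $d$ phase parameters. For a chirp ($d=2$) with $M$ templates, a deterministic search on quadratically transformed surfaces needs $O(M/\rho^8+\ln\rho)$ evaluations. Except with an arbitrarily small fixed probability, it returns the same template as the exhaustive search whenever the latter succeeds. We prove that no hierarchical search built from polynomial statistics of degree at most four has a larger exponent. Hierarchical searches built from linear transforms, including Gaussian smoothing and coherent pruning, gain at most a factor of order $\rho^6$. The advantage persists when arithmetic operations are counted. For $d\ge3$ linear transforms gain $\rho^{d(d+1)}$, and no semicoherent statistic improves this exponent.
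\end{abstract}
\maketitle

\emph{Introduction}--Many detection problems come down to finding one narrow peak on a large and noisy likelihood surface. An exhaustive search evaluates the surface at a number of templates proportional to the volume $M$ of the parameter space. A louder signal should be easier to find. We ask how fast the cost can fall with the signal-to-noise ratio (SNR) $\rho$ if no sensitivity is given up.

Wang~\cite{Wang} proposed to replace the surface by a family of smoother ones, called a likelihood transform, and to follow the peak back to the original. With Gaussian convolutions and Newton's method, a simulated gravitational wave chirp of SNR 20 was found about 1000 times more cheaply than on a grid. No success probability or scaling law was given, and other linear and nonlinear transforms were left open. Multistage semicoherent searches~\cite{BC,CGK,MBR} use a nonlinear smoothing whose stages are tuned numerically, and the single-stage case has been optimized analytically~\cite{PS}. Most recently, Kumar and Zackay~\cite{KZ} prune candidates while a coherent integration is lengthened. Their approximate cost estimate amounts to a gain of $\rho^{d(d+1)}$ for $d$ phase parameters, which is $\rho^6$ for a chirp.

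We show that the optimal gain is $\rho^\gamma$, with
\begin{equation}\label{eq:main}
\gamma=8\quad(d=2),\qquad \gamma=d(d+1)\quad(d\ge3).
\end{equation}
Theorem~1 shows that these exponents cannot be exceeded in a broad class of hierarchical searches, whatever their regions, thresholds and number of stages. Theorem~2 attains them at full sensitivity. Theorem~3 converts the gain for chirps into arithmetic operations. We know of no earlier proof of the $\rho^8$ law, and of no earlier lower bound that ranges over the choice of statistic.

\emph{Likelihood transform}--We scale the observation time to $[0,1]$ and write $\langle f|g\rangle=\int_0^1f^*g\,dt$. The waveforms and the data are
\begin{equation}
h_\theta(t)=e^{i\theta\cdot\alpha(t)},\qquad x=Ae^{i\psi}h_{\theta_*}+n .
\end{equation}
The noise is white and Gaussian, so that the real and imaginary parts of $\langle f|n\rangle$ are independent with variance $\|f\|^2$. The SNR is then $A$. The likelihood maximized over $A$ and $\psi$ is proportional to $\exp(|\F(\theta)|^2/2)$, where $\F(\theta)=\langle h_\theta|x\rangle$.

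We assume that $\alpha:[0,1]\to\mathbb{R}^d$ is smooth, that $d\ge2$, and that $\det(\alpha',\dots,\alpha^{(d)})$ never vanishes. After absorbing $\alpha(0)$ into $\psi$ and changing parameters linearly, we have $\alpha_j(t)=t^j+O(t^{d+1})$. The linear chirp is $\alpha=(t,t^2)$. The parameter space is $\Pp=[0,N]^d$, with $N\ge1$ and volume $M=N^d$. The exhaustive search maximizes $|\F|$ on a lattice of fixed mismatch. Throughout, $\rho\ge2$, and $c,C$ denote positive constants independent of $N$ and $\rho$.

Divide $[0,1]$ into $K$ equal segments $J_1,\dots,J_K$ and define
\begin{equation}\label{eq:Y}
Y_K(\theta)=K\sum_{j=1}^{r}\Big|\int_{J_j}h_\theta^*\,x\,dt\Big|^2 .
\end{equation}
We use $r=1$ and $r=K$. Both reduce to $|\F|^2$ at $K=1$. One evaluation takes at most one pass through the data, as one template does.

A convolution in $\theta$ multiplies $h_\theta$ by a window in time. The case $r=1$ is therefore the squared modulus of a \emph{linear} transform like that of Ref.~\cite{Wang}, with a rectangular window. The case $r=K$ is a \emph{quadratic} transform, namely the semicoherent statistic of Refs.~\cite{BC,CGK,MBR}.

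A rough count explains Eq.~(\ref{eq:main}). For $r=1$ the peak stays visible up to $K\sim\rho^2$ and widens by $K^j$ along $\theta_j$, a gain of $\rho^{d(d+1)}$. For $r=K$ the signal adds $\rho^2$ against fluctuations of size $\sqrt K$. The peak stays visible up to $K\sim\rho^4$ and widens by $K$ in each direction, a gain of $\rho^{4d}$.

To rule out better choices, we must bound the volume over which any one statistic can respond to a signal. Let $\avg_G$ be the average over $\theta$ in a measurable set $G\subset\mathbb{R}^d$ with volume $1\le|G|<\infty$. For operators and multilinear forms, $\|\cdot\|$ is the Hilbert--Schmidt norm.

\textbf{Lemma.} (a) With $\gamma=d(d+1)$, every filter $f$ obeys
\[ \avg_G|\langle f|h_\theta\rangle|\le C\|f\|\,|G|^{-1/\gamma}. \]
(b) If $d\ge3$ and $\gamma>d(d+1)$, every Hermitian operator $Q$ of finite rank obeys
\[ \avg_G|\langle h_\theta|Qh_\theta\rangle|\le C\|Q\|\,|G|^{-2/\gamma}. \]
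(c) If $d=2$, every real $j$-linear form $T$ obeys
\[ \avg_G|T(h_\theta,\dots,h_\theta)|\le C\|T\|\,|G|^{-j/\gamma}, \]
with $\gamma=8$ for $j\le3$ and with any $\gamma>8$ for $j=4$.

\emph{Proof.} Drury's restriction theorem~\cite{Drury} states that the $L^{d(d+1)}(\mathbb{R}^d)$ norm of $\theta\mapsto\langle f|h_\theta\rangle$ is at most $C\|f\|$. H\"older's inequality gives (a).

Theorem~1.1 of Cuenin, Denson and Hickman~\cite{CDH} implies that, for $d\ge3$, $\gamma>d(d+1)$ and orthonormal $f_k$,
\[ \Big\|\sum_k a_k|\langle f_k|h_\theta\rangle|^2\Big\|_{L^{\gamma/2}(\mathbb{R}^d)}\le C\Big(\sum_k|a_k|^2\Big)^{1/2}. \]
Diagonalizing $Q$ and applying H\"older's inequality gives (b).

For (c), use the real inner product $\mathrm{Re}\langle\cdot|\cdot\rangle$ and let $s(\theta)$ be the sign of $T(h_\theta,\dots,h_\theta)$. The left side is the inner product of $T$ with the tensor $\avg_G s(\theta)h_\theta^{\otimes j}$. By the Cauchy--Schwarz inequality its square is at most
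\[ \frac{\|T\|^2}{|G|^2}\int_G\!\int_G|\langle h_\theta|h_{\theta'}\rangle|^j\,d\theta'\,d\theta . \]
Van der Corput's lemma~\cite{Stein} gives, for $d=2$,
\begin{equation}\label{eq:vdc}
|\langle h_\theta|h_{\theta'}\rangle|\le C(1+|\theta-\theta'|)^{-1/2}.
\end{equation}
With this bound inserted, the inner integral is largest when $G$ is a disc centred at $\theta$. It is then at most $C|G|^{1-j/4}$ for $j\le3$, and at most $C\ln(2|G|)$ for $j=4$.\done

For Hermitian forms, (c) also follows from the work of Frank and Sabin~\cite{FS}. Bounding polynomial statistics by moments of the overlap is the idea of the low-degree method~\cite{KWB}.

\emph{Applications}--We first bound the number of evaluations that a search requires. Extending the tree model of Ref.~\cite{MBR}, we define a \emph{hierarchical search} as a finite collection of rooted trees, fixed before the data are seen. Each node $v$ has a measurable region $G_v\subset\Pp$ contained in that of its parent, a real statistic $q_v(x)$, and a threshold $\tau_v$. The node \emph{passes} if $q_v(x)>\tau_v$. All roots are evaluated, and the children of an evaluated node are evaluated if it passes. The search \emph{succeeds} if it evaluates a node with $\theta_*\in G_v$ and $|G_v|\le1$.

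Regions may overlap and may have any shape. We require only that, for a fixed $w$ and every $V\ge\rho^\gamma$, no point lies in the regions of more than $w$ nodes with volume in $(V,2V]$. In other words, a point is tested a bounded number of times at each coarse resolution.

\textbf{Theorem 1.} Let $A=\rho$ and let $\theta_*$ be uniform on $\Pp$. If a hierarchical search succeeds with probability at least $1/2$, its mean number of evaluations on pure noise satisfies
\begin{equation}\label{eq:lower}
m\ge c\,M/\rho^\gamma
\end{equation}
in each of the following cases, with $c$ depending only on $\alpha$, $\gamma$ and $w$.

(a) Each statistic has the form $\mathrm{Re}\langle f|x\rangle$ or $|\langle f|x\rangle|$, and $\gamma=d(d+1)$.

(b) $d\ge3$, each statistic is a Hermitian form $\langle x|Qx\rangle$ of finite rank, and $\gamma>d(d+1)$.

(c) $d=2$, and each statistic is a polynomial of degree at most $k$ in finitely many real linear functionals of $x$. Here $\gamma=8$ for $k\le3$, and $\gamma>8$ for $k=4$.

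\emph{Proof.} We run the search on $n$ and on $x_\theta=\rho e^{i\psi}h_\theta+n$, with the same noise. A node \emph{flips} if it passes on $x_\theta$ but not on $n$.

Consider one node with $z\equiv\rho|G|^{-1/\gamma}\le1$. A constant statistic never flips, so we may normalize $q(n)$ to unit variance. We claim that
\begin{equation}\label{eq:shift}
\avg_G\E|q(x_\theta)-q(n)|\le Cz .
\end{equation}
In case (a) this is Lemma~(a). In the other cases, with $k=2$ in (b),
\[ q(x_\theta)-q(n)=\sum_{j=1}^k\frac{\rho^j}{j!}\nabla^jq(n)\big[(e^{i\psi}h_\theta)^{\otimes j}\big]. \]
If $q_l$ is the part of $q$ of Hermite degree $l$, then
\[ \E\|\nabla^jq(n)\|^2=\sum_{l=j}^k\frac{l!}{(l-j)!}\,\E q_l^2\le k!\,. \]
We apply the Lemma to each term at fixed $n$ and then take the expectation. In case (b) the two terms are covered by Lemma~(a) and Lemma~(b). The $j$th term contributes at most $Cz^j$, which proves Eq.~(\ref{eq:shift}).

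The Carbery--Wright inequality~\cite{CW} states that a nonzero polynomial $g$ of degree at most $k$ in Gaussian variables obeys $\Pr[|g|\le y(\E g^2)^{1/2}]\le Cky^{1/k}$, in any dimension. Since $\E(q-\tau)^2\ge1$, we get $\Pr[|q(n)-\tau|\le y]\le Cy^{1/4}$ for $y\le1$. This also holds in case (a), where $q(n)$ has a bounded density. A flip requires $|q(n)-\tau|\le y$ or $|q(x_\theta)-q(n)|>y$. Markov's inequality with $y=z^{4/5}$ gives
\begin{equation}
\avg_G\Pr[\text{flip}]\le Cy^{1/4}+Cz/y\le Cz^{1/5}.
\end{equation}

Now put $V=(B\rho)^\gamma$ with $B\ge1$, and call a node large if $|G_v|>V$. The regions with volume in $(2^iV,2^{i+1}V]$ have total volume at most $wM$. The probability that some large node containing $\theta_*$ flips is therefore at most
\[ Cw\,B^{-1/5}\sum_{i\ge0}2^{-i/(5\gamma)} . \]
We choose the constant $B$ so that this is at most $1/4$.

Suppose that the search succeeds and no such flip occurs. On the path to the successful node, take the first node that is not large. Its ancestors are large, contain $\theta_*$ and pass on $x_{\theta_*}$, so they also pass on $n$. Hence $\theta_*$ lies in a region of volume at most $V$ that is evaluated on $n$. Because $\theta_*$ is independent of $n$, this has probability at most $mV/M$. Thus $1/2\le1/4+mV/M$.\done

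Case (a) covers every convolution kernel, and coherent pruning with preset thresholds and one filter per candidate. The Newton iteration of Ref.~\cite{Wang} chooses its filters from the data, so it needs a separate argument, of a kind familiar from adaptive sensing~\cite{ACD}.

Take $\alpha=(t,t^2)$ and any algorithm that sees the data through $m$ adaptively chosen products $\langle f_i|x\rangle$. Derivatives of smoothed templates are filters of this type. We may take the $f_i$ orthonormal. By the chain rule, the Kullback--Leibler divergence of the answers on noise from those on $x_\theta$ is $\frac12\rho^2\,\E\sum_i|\langle f_i|h_\theta\rangle|^2$, with the expectation taken on noise. Plancherel's theorem in $\theta_1$ bounds its average over $\Pp$ by $\pi m\rho^2/N$. By Pinsker's and Jensen's inequalities, the output lies within distance $R$ of a uniform $\theta_*$ with probability at most
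\begin{equation}\label{eq:adaptive}
\pi R^2/N^2+\sqrt{\pi m\rho^2/(2N)} .
\end{equation}
Any such method with $O(\ln N)$ filters thus needs $\rho\ge c\sqrt{N/\ln N}$. The following search uses $O(\ln N)$ evaluations already at $\rho=N^{1/4}$.

\textbf{Theorem 2.} Fix $\delta>0$ and $R>0$. For every $N$ and $\rho$ there is a deterministic search with the following properties, for all $\theta_*\in\Pp$ and all $\psi$.

(i) If $A\ge\rho$, then with probability at least $1-\delta$ it evaluates $\F$ at every template within distance $R$ of $\theta_*$.

(ii) If $0\le A\le2\rho$, its mean number of evaluations is at most $C(m_0+\ln\rho)$, where
\begin{equation}
m_0=\begin{cases}(1+N/\rho^4)^2,& d=2,\\[2pt] \prod_{j=1}^d(1+N/\rho^{2j}),& d\ge3.\end{cases}
\end{equation}

The search returns the best template it has evaluated. By (i), the probability that the exhaustive search lands within $R$ of the signal while ours gives a different answer is at most $\delta$. By (ii), the cost is $O(M/\rho^8+\ln\rho)$ for $d=2$. For $d\ge3$ it is $O(M/\rho^{d(d+1)})$ when $N\ge\rho^{2d}$, and the search is a dyadic form of pruning~\cite{KZ}.

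\emph{Proof.} For $d=2$ take $r=K$, and let $K_0$ be the largest power of two not exceeding $\rho^4/D$. For $d\ge3$ take $r=1$ and use $\rho^2/D$ instead. The constant $D\ge1$ is chosen below. If no $K_0\ge1$ exists, then $\rho$ is bounded and the exhaustive search satisfies the theorem.

The levels are $K=K_0,K_0/2,\dots,1$. A cell of level $K$ is a square of side $\epsilon_0K$ for $d=2$, and a box with sides $\epsilon_0K^j$, $j=1,\dots,d$, for $d\ge3$. Put $\kappa=2$ or $\kappa=d(d+1)/2$, respectively. A cell has volume $\epsilon_0^dK^\kappa$ and splits into $2^\kappa$ cells of the next level. We cover $\Pp$ with $n_0\le Cm_0$ disjoint top cells.

A cell passes if $Y_K$ at its centre $\bar\theta$ exceeds
\begin{equation}\label{eq:tau}
\tau_K=2r+\tfrac34\lambda,\qquad\lambda\equiv\rho^2r/K .
\end{equation}
We evaluate the top cells and then the children of every evaluated cell that passes. When a cell of level 1 passes, we evaluate the $O(1)$ templates within distance $R$ of it.

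Put $\epsilon=1/20$. We fix $\epsilon_0\le1$ so small that, for all $\theta$ in a cell, $(\theta-\bar\theta)\cdot\alpha(t)$ stays within $\epsilon/2$ of a constant on each segment used. This is possible for $d=2$ because $\alpha'$ is bounded, and for $d\ge3$ because $|\alpha_j|\le CK^{-j}$ on $J_1$. For later use, we allow the phase $\bar\theta\cdot\alpha$ in Eq.~(\ref{eq:Y}) to be replaced on each segment by any data-independent phase that agrees with it to within $\epsilon/2$, up to a constant.

The statistic of a cell is a $\chi^2$ variable with $2r$ degrees of freedom and some noncentrality $\mu$. Let $\Pi$ be the orthogonal projector onto the span of the indicator functions of $J_1,\dots,J_r$. The phase errors change the modulus of each normalized segment overlap by at most $\epsilon/\sqrt K$. Hence, for every $\theta$ in the cell,
\begin{equation}\label{eq:mu}
\big|\sqrt\mu-A\|\Pi h_{\theta_*-\theta}\|\big|\le A\epsilon\sqrt{r/K}.
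\end{equation}
Since $\|\Pi h_0\|^2=r/K$, a cell containing $\theta_*$ has $\mu\ge0.9\lambda$ when $A\ge\rho$.

Call a cell loud if $\mu>\lambda/4$. If $A\le2\rho$, Eq.~(\ref{eq:mu}) gives $\|\Pi h_{\theta_*-\theta}\|\ge\frac15\sqrt{r/K}$ throughout a loud cell. Let $G$ consist of the points $\theta_*-\theta$ with $\theta$ in a loud cell of level $K$, and suppose $|G|\ge1$. For $d=2$, Lemma~(c) applied to the form $\|\Pi h\|^2$ gives $1/25\le C\sqrt K|G|^{-1/4}$. For $d\ge3$, Lemma~(a) gives $1/(5\sqrt K)\le C|G|^{-1/(2\kappa)}$. In all cases $|G|\le CK^\kappa$, so each level has only $O(1)$ loud cells.

A $\chi^2$ variable $Y$ with $\nu$ degrees of freedom and noncentrality $\mu$ increases stochastically with $\mu$. It satisfies~\cite{Birge}
\begin{align*}
\Pr\big[Y\le\nu+\mu-2\sqrt{(\nu+2\mu)u}\,\big]&\le e^{-u},\\
\Pr\big[Y\ge\nu+\mu+2\sqrt{(\nu+2\mu)u}+2u\big]&\le e^{-u}.
\end{align*}
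Take $u=\lambda^2/[400(r+\lambda)]$. Then $2u\le0.005\lambda$, and $2\sqrt{(2r+2\mu)u}<0.15\lambda$ for $\mu\le\lambda$. So a cell with $\mu\ge0.9\lambda$ fails with probability at most $e^{-u}$, and a cell that is not loud passes with probability at most $e^{-u}$.

At level $K=2^{-i}K_0$ write $u=u_i$. We have
\begin{equation}\label{eq:u}
800\,u_i\ge\begin{cases}\min(\rho^4/K,\rho^2),&d=2,\\ \rho^2/K,&d\ge3.\end{cases}
\end{equation}
In both cases $800u_i\ge\sqrt{2^iD}$. We choose $D$ so that $\sum_ie^{-u_i}\le\delta$, and a union bound over the levels proves (i). The mean number of cells that pass is at most
\begin{equation}\label{eq:pass}
n_0\sum_i2^{\kappa i}e^{-u_i}+C\ln\rho .
\end{equation}
The sum is bounded by a constant, and each passing cell causes $O(1)$ evaluations. This proves (ii).\done

When the top cells tile $\Pp$, this is a hierarchical search with $w=1$. Theorems~1 and~2 therefore establish Eq.~(\ref{eq:main}).

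The amplitude need not be known to a factor of two. If $\rho\le A\le\rho_{\max}$, we run the search with $\rho,2\rho,4\rho,\dots$ and stop each run at $1/\delta$ times its bound in (ii). By Markov's inequality, the run matched to $A$ achieves (i) with probability at least $1-2\delta$. For $d=2$ the total cost is then $O(M/\rho^8+\ln^2\rho_{\max})$ for all data.

Next we count arithmetic operations. This matters because a tree recursion evaluates the whole chirp bank in $O(1)$ operations per template~\cite{Smith}. We charge unit cost for an arithmetic operation, a complex exponential or a table lookup. The integrals of the data over $O(N)$ equal bins are given, and one exact template costs $O(N)$.

\textbf{Theorem 3.} Let $\alpha=(t,t^2)$ and $2\ln M\le\rho^2\le\sqrt N$. There is a deterministic search with property (i) whose mean number of operations, for $0\le A\le2\rho$, is at most
\begin{equation}\label{eq:ops}
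C\left(M\rho^{-8}\ln^5\!\rho+N\ln^3\!N\right).
\end{equation}

The lower limit on $\rho$ is, to leading order, the height of the largest noise peaks. The theorem thus reaches the detection threshold of the exhaustive search. For large $N$ and $\rho^6\ln^3N\ll N$, it uses fewer \emph{operations} than any search in Theorem~1(a) uses \emph{evaluations}. The proof combines the coherent recursion of Refs.~\cite{Smith,KZ} with tree summation of power~\cite{Taylor}. Another fast summation is given in Ref.~\cite{BS}.

\emph{Proof.} We use the search above with $D$ replaced by $D\ln\rho$, where $D\ge3200$ is large enough for (i). All cells lie in $[0,2N]^2$, and $K_0\le\rho^4\le N$.

For a dyadic interval $J=[t_J,t_J+1/L]$, define
\[ X_J(\omega,b)=\int_Je^{-i[\omega(t-t_J)+b(t-t_J)^2]}\,x\,dt \]
for $0\le b\le2N$ and $0\le\omega\le2N(1+2t_J)$. If $J'$ and $J''$ are the halves of $J$, then
\[ X_J(\omega,b)=X_{J'}(\omega,b)+e^{-i\beta}X_{J''}(\omega+b/L,b), \]
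where $\beta=\omega/(2L)+b/(4L^2)$. We tabulate this recursion, rounding arguments down at each lookup. Both the recursion and the rounding preserve the stated ranges.

Put $\epsilon_1=\epsilon/16$. We start at the smallest dyadic $L\ge8N/\epsilon_1$ and replace $X_J$ there by $\int_Jx\,dt$, with phase error at most $\epsilon_1$. For each smaller $L\ge K_0$ we use the steps $(\eta_LL,\eta_LL^2)$ in $(\omega,b)$, where
\[ \eta_L=\epsilon_1/[1+\log_2(L/K_0)]^2 . \]
One rounding changes the phase on $J$ by at most $2\eta_L$. By induction, each lookup is exactly an integral $\int_Je^{-i\varphi}x\,dt$. The phase $\varphi$ is independent of the data and lies within $\epsilon_1+2\sum_L\eta_L<5\epsilon_1$ of the intended one. Each entry costs $O(1)$, and the number of entries is at most
\[ C\sum_L\frac{N}{\eta_L}\Big(1+\frac{N}{\eta_LL^2}\Big)\le C\Big(N\ln^3N+\frac{N^2}{K_0^2}\Big). \]

For $L=K_0$ put $S_J=K_0|X_J|^2$. For $L<K_0$ we tabulate
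\[ S_J(\omega,b)=S_{J'}(\omega,b)+S_{J''}(\omega+b/L,b) \]
with steps $(\eta K_0,\eta K_0L)$, where $\eta=\epsilon_1/\log_2(2K_0)$. One rounding changes the frequency on $J$ by at most $3\eta K_0$. All of them together change the phase on a segment of length $1/K_0$ by at most $3\epsilon_1$, up to a constant. The number of entries is at most
\[ C\sum_{L<K_0}\frac{N}{\eta K_0}\Big(L+\frac{N}{\eta K_0}\Big)\le C\Big(N\ln\rho+\frac{N^2\ln^3\rho}{K_0^2}\Big). \]
Since $K_0\ge c\rho^4/\ln\rho$, both tables fit within Eq.~(\ref{eq:ops}). The total phase error is at most $8\epsilon_1=\epsilon/2$, as the proof of Theorem~2 allows.

A top cell now costs one lookup of $S_{[0,1]}$. Any lower cell costs $O(K_0)$, since its statistic is assembled from the $K_0$ numbers $e^{-i\bar\theta\cdot\alpha(t_J)}X_J(\bar\theta_1+2\bar\theta_2t_J,\bar\theta_2)$ with $L=K_0$. Equation~(\ref{eq:u}) now gives
\[ e^{-u_i}\le\rho^{-4\cdot2^i}+e^{-\rho^2/800}. \]
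As $2^i\le\rho^4$, the sum in Eq.~(\ref{eq:pass}) is at most $C\rho^{-4}$. All cells together therefore cost $C(n_0+N\ln\rho)$ on average, where $n_0\le CN^2/K_0^2$.

It remains to count the exact templates. By Eqs.~(\ref{eq:vdc}) and (\ref{eq:mu}), all but $O(1)$ cells of level 1 have $\sqrt\mu\le0.15\rho$. Such a cell passes only if its noise amplitude exceeds $(\sqrt3/2-0.15)\rho$, which has probability at most $e^{-0.256\rho^2}$. Since $e^{-\rho^2/4}\le1/N$, the mean cost of the exact templates is at most
\[ CN(1+N^2e^{-0.256\rho^2})\le C(N+Me^{-0.006\rho^2}). \]
This also fits within Eq.~(\ref{eq:ops}).\done

The constants in these proofs are generous, and a given problem allows much better ones. As an example, we take the complex form of the chirp in Ref.~\cite{Wang} and lower the SNR from 20 to 8. The phase is $at+bt^2$ for $|t|\le1/2$. The ranges of $a$ and $b$ have widths 639 and 403, and the grid used there has 69,620 templates.

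We use $r=K$ with $K=16,8,4,2$, and cells of half-widths $(1.25K,2.1K)$. Then $16\times6=96$ top cells cover the range. A passing cell of level 2 is scanned on the full grid. On each segment the time average obeys $|\overline{e^{i\varphi}}|^2\ge1-\mathrm{Var}\,\varphi$. Averaging over segments, the cell containing the signal has
\[ \mu\ge64\Big(1-\frac{\Delta a^2+\Delta b^2/3}{12K^2}\Big)\ge47.5 , \]
where $(\Delta a,\Delta b)$ is the offset of the signal from its centre.

By the Chernoff bound, this cell fails a threshold $\tau$ with probability at most
\[ \exp\big[\tfrac12(\xi-1)\tau-K\ln\xi-\tfrac12\mu(1-1/\xi)\big] \]
for any $\xi\ge1$. On pure noise a cell passes with probability $e^{-\tau/2}\sum_{k<K}(\tau/2)^k/k!$. These formulas give the following values, with probabilities rounded up.
\begin{center}
\begin{tabular}{cccccc}
\hline
$K$ & cells & $\tau$ & $\xi$ & signal fails & noise passes\\
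\hline
16 & 96 & 44 & 1.5 & 0.034 & 0.077\\
8 & 384 & 30 & 1.5 & 0.026 & 0.0181\\
4 & 1536 & 22 & 1.7 & 0.015 & 0.0050\\
2 & 6144 & 19 & 1.7 & 0.016 & 0.00079\\
\hline
\end{tabular}
\end{center}
Wherever the signal lies, its cell is scanned on the full grid with probability above $0.9$. The mean number of evaluations on noise is at most
\begin{multline*}
96+384(0.077)+1536(0.0181)\\+6144(0.0050)+69620(0.00079)<240 .
\end{multline*}
This figure does not include the extra evaluations that a signal triggers in its own neighbourhood.

\emph{Conclusion}--We have determined how much a likelihood transform can accelerate a hierarchical search. For chirps, linear transforms gain at most $\rho^6$. A quadratic transform gains $\rho^8$ at the sensitivity of the exhaustive search, and cubic or quartic statistics cannot raise this exponent. For three or more phase parameters, linear transforms gain $\rho^{d(d+1)}$, and no semicoherent or other Hermitian quadratic statistic has a larger exponent. Only this last impossibility statement relies on the recent preprint~\cite{CDH}.

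The results are analytic and assume white Gaussian noise. Theorem~1 concerns the searches defined above and is not a bound on all algorithms. A hierarchical chirp search with a larger exponent would need statistics of degree at least five, or nonpolynomial ones. Whether any of these can be evaluated cheaply enough to help remains open.

\end{document}
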